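\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\ghw}{ghw}
\DeclareMathOperator{\ghpw}{ghpw}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\newcommand{\apw}{\alpha\textup{-pw}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\title{\bf Approximating Hyperpath-Width\\ and Path Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{generalised hyperpath-width} of a hypergraph is the least $k$ for which it has a path-decomposition with every bag covered by $k$ edges. The analogous parameter for tree-decompositions has a constant-factor approximation in polynomial time for fixed width, and it is within a constant factor of the number of marshals needed to catch a visible robber. We show that both statements fail for paths. For arbitrarily large constants $k$, it is NP-hard to distinguish width at most $k$ from width $\Omega(k^{3/2})$. Moreover, there are hypergraphs where $k$ marshals catch an invisible robber but $\Omega(k^{3/2})$ are needed to do so monotonically. In both settings we prove an upper bound of $O(k^2)$. The same algorithm approximates the path independence number of a graph to within $8k^2$. We also show that deciding whether this parameter is at most $k$ is NP-complete for every $k\geq 2$.
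\end{abstract}

\section{Introduction}

The \defn{primal graph} of a hypergraph $H$ has vertex set $V(H)$, with two vertices adjacent when some edge of $H$ contains both.\footnote{Graphs and hypergraphs are finite, and every vertex of a hypergraph belongs to an edge. Section~\ref{SecPrelim} contains the remaining definitions.} Decompositions of $H$ are decompositions of its primal graph. For $Z\subseteq V(H)$, let $\rho_H(Z)$ be the least number of edges whose union contains $Z$. The \defn{width} of a decomposition of $H$ is the largest value of $\rho_H$ on a bag. The \defn{generalised hypertree-width} $\ghw(H)$ is the least width of a tree-decomposition of $H$. The \defn{generalised hyperpath-width} $\ghpw(H)$ is the least width of a path-decomposition; see \cite{AGK}.

Generalised hypertree-width is a central parameter for conjunctive queries and constraint satisfaction. Deciding whether $\ghw(H)\leq 2$ is NP-complete \cite{GLPR}. The parameter is nevertheless usable, because of the work of Gottlob, Leone and Scarcello \cite{GLS} and of Adler, Gottlob and Grohe \cite{AGG}: for fixed $k$, a tree-decomposition of width $3k+1$ can be found in polynomial time whenever $\ghw(H)\leq k$. For graphs, passing from trees to paths causes no difficulty, since pathwidth at most $k$ can be tested in polynomial time for fixed $k$ \cite{BK}. This raises the following question.

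\begin{ques}\label{QApprox}
Is there a constant $c$ such that, for every fixed $k$, a path-decomposition of width $ck$ can be found in polynomial time whenever $\ghpw(H)\leq k$?
\end{ques}

We know of no previous answer, even with $ck$ replaced by an arbitrary function of $k$. Our main result shows that the answer is negative unless $\mathrm{P}=\mathrm{NP}$. In fact it rules out width $o(k^{3/2})$.

\begin{thm}\label{ThmHard}
For every integer $d\geq 5$, it is NP-hard to distinguish hypergraphs $H$ with $\ghpw(H)\leq 3d^2+4d$ from those with $\ghpw(H)\geq d^3$.
\end{thm}

On the other hand, a quadratic bound is achievable. Here $\|H\|$ denotes the size of $H$.

\begin{thm}\label{ThmAlg}
Given a hypergraph $H$ and an integer $k\geq 1$, in time $\|H\|^{O(k)}$ one can find a path-decomposition of $H$ of width at most $k(3k+1)$, or correctly report that $\ghpw(H)>k$.
\end{thm}

\subsubsection*{Marshals and an Invisible Robber}

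In the robber and marshals game \cite{GLS2}, each marshal occupies all the vertices of one edge. Let $\im(H)$ be the number of marshals needed to catch an \emph{invisible} robber. A strategy is \defn{monotone} if the set of possible positions of the robber never gains a vertex. A monotone strategy needs at least $\ghpw(H)$ marshals.

When searching a graph for an invisible robber, monotonicity costs nothing \cite{LaPaugh,KP}. For marshals and a visible robber it does have a cost \cite{Adler}, but $k$ marshals can always be replaced by $3k+1$ monotone ones \cite{AGG}. We show that for marshals and an invisible robber no constant factor suffices. This result needs no complexity assumption.

\begin{thm}\label{ThmGame}
Every hypergraph $H$ with $\im(H)=k$ satisfies $k\leq\ghpw(H)\leq k(3k+1)$. For every integer $d\geq 5$, there is a hypergraph $H$ with $\im(H)\leq 3d^2+4d$ and $\ghpw(H)\geq d^3$.
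\end{thm}

\subsubsection*{Path Independence Number}

The \defn{independence number} of a decomposition of a graph $G$ is the largest size of an independent set contained in a bag. Its minimum over all path-decompositions is the \defn{path independence number} $\apw(G)$, introduced by Beisegel, Chiarelli, K\"ohler, Milani\v{c}, Mur\v{s}i\v{c} and Scheffler \cite{BCKMMS}. For the tree version, Dallard, Fomin, Golovach, Korhonen and Milani\v{c} \cite{DFGKM} gave an $8$-approximation that runs in polynomial time for fixed $k$, and proved NP-completeness for every $k\geq 4$. We obtain the following counterparts.

\begin{thm}\label{ThmAlphaAlg}
Given an $n$-vertex graph $G$ and an integer $k\geq 1$, in time $2^{O(k^2)}n^{O(k)}$ one can find a path-decomposition of $G$ with independence number at most $8k^2$, or correctly report that $\apw(G)>k$.
\end{thm}

\begin{thm}\label{ThmAlphaHard}
For every integer $k\geq 2$, deciding whether $\apw(G)\leq k$ is NP-complete.
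\end{thm}

The graphs with $\apw(G)\leq 1$ are the interval graphs, so Theorem~\ref{ThmAlphaHard} determines the complexity for every $k$.

\subsection{Overview of Proof}

The upper bounds come from one theorem. Three non-empty connected vertex sets of a graph $G$ form an \defn{asteroidal triple} if, for each of them, the other two lie in one component of the graph obtained by deleting its closed neighbourhood. Every non-null graph has \defn{asteroidal depth} at least $1$. A graph has asteroidal depth at least $h+1$ if it has an asteroidal triple of sets that each induce a graph of asteroidal depth at least $h$. We write $\ad(G)$ for the asteroidal depth of $G$, which is $0$ for the null graph.

\begin{thm}\label{ThmConvert}
Given an $n$-vertex graph $G$, a tree-decomposition $\TT$ of $G$ of polynomial size, and an integer $h\geq 0$, in time $n^{2h+O(1)}$ one can either correctly report that $\ad(G)>h$, or find a path-decomposition of $G$ in which each bag is contained in the union of at most $h$ bags of $\TT$.
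\end{thm}

For $h=1$ this follows from the theorem of M\"ohring \cite{Mohring} that minimal triangulations of graphs without asteroidal triples are interval graphs. The closest result for larger $h$ is due to Groenland, Joret, Nadara and Walczak \cite{GJNW}. They bound pathwidth by, roughly, the treewidth times the height of a tallest subdivided complete binary tree. Such subgraphs give no lower bound on our parameters, since a clique contains them. Asteroidal depth does, as we show in Section~\ref{SecDepth}.

For the lower bounds we repeatedly substitute hypergraphs into the terminals of a gadget called a frame (Section~\ref{SecFrames}). Iterated substitution also appears in \cite{BDLMZ}, where it produces graphs of large path independence number. A path-decomposition orders the terminals, and each terminal pays a toll for the non-neighbours that pass over it. Our frame has heavy and light terminals. For a satisfiable instance, heavy terminals pay at most $2$ and light terminals at most $2d$. For an instance that is far from satisfiable, some heavy terminal pays $d$ or some light terminal pays $d^2$. We put the previous hypergraph of the sequence into the heavy terminals, and the one from $d$ steps earlier into the light terminals. The width then grows at rate $2$ in the first case and at rate $d$ in the second. The frame contributes $O(d^2)$ only once, so $d^2$ steps give the required gap.

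\section{Preliminaries}\label{SecPrelim}

Write $[n]=\{1,\dots,n\}$. For a vertex set $X$ in a graph $G$, let $N_G(X)$ be the set of vertices outside $X$ with a neighbour in $X$, let $N_G[X]=X\cup N_G(X)$, and let $\alpha(X)$ be the largest size of an independent subset of $X$. In the primal graph of $H$ we have $\alpha(X)\leq\rho_H(X)$.

A \defn{tree-decomposition} of $G$ assigns a \defn{bag} of vertices to each node of a tree, so that each vertex appears on a non-empty subtree and adjacent vertices share a bag. In a \defn{path-decomposition} the tree is a path, so each vertex occupies an interval. Pairwise intersecting subtrees have a common node; this is the \defn{Helly property}.

A \defn{search} of $G$ is a sequence $B_1,\dots,B_r$ of vertex sets, called \defn{positions}. Put $B_0=\varnothing$ and $R_0=V(G)$. Let $R_i$ be the set of vertices outside $B_i$ that can be reached from $R_{i-1}$ by a path avoiding $B_{i-1}\cap B_i$. A set is \defn{clear} at time $i$ if it is disjoint from $R_i$. The search is \defn{successful} if $R_r=\varnothing$. The following facts are immediate.
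\begin{enumerate}[(S1)]
\item $R_{i-1}\setminus B_i\subseteq R_i$.
\item $R_i$ is a union of components of $G-B_i$.
\item If $D$ is clear at time $i-1$, and every vertex of $D$ with a neighbour outside $D$ lies in $B_{i-1}\cap B_i$, then $D\cup B_i$ is clear at time $i$.
\end{enumerate}
Formally, $\im(H)$ is the least $k$ such that the primal graph has a successful search with $\rho_H(B_i)\leq k$ for all $i$. Enlarging positions can only shrink the sets $R_i$, so one may equally require each position to be a union of at most $k$ edges.

By (S3), every path-decomposition is a successful search, and thus $\im(H)\leq\ghpw(H)$. Conversely, suppose that a successful search is monotone, meaning $R_0\supseteq R_1\supseteq\cdots$. Then $N_G(R_{i-1})\subseteq B_i$ for all $i$, so the sets $B_i\cap N_G[R_{i-1}]$ form a path-decomposition.

A vertex is \defn{simplicial} if its neighbours form a clique. A \defn{minimal triangulation} of $G$ is an edge-minimal chordal supergraph of $G$ on the same vertex set. We use the following classical results.

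\begin{thm}\label{ThmChordal}\leavevmode
\begin{enumerate}[(a)]
\item In a chordal graph $G$, every minimal separator is a clique, and for every clique $K$, every component of $G-K$ contains a simplicial vertex of $G$ \textup{\cite{Dirac}}.
\item A chordal graph with no asteroidal triple of single vertices is an interval graph; that is, it has a path-decomposition whose bags are cliques \textup{\cite{LB}}.
\item A chordal spanning supergraph of $G$ is a minimal triangulation if no single added edge can be deleted while preserving chordality \textup{\cite{RTL}}.
\end{enumerate}
\end{thm}

We also use the two approximation algorithms mentioned above.

\begin{thm}[\cite{GLS,AGG}]\label{ThmGHW}
Given $H$ and $k\geq 1$, in time $\|H\|^{O(k)}$ one can find a tree-decomposition of $H$ of width at most $3k+1$, or correctly report that $k$ marshals cannot catch even a visible robber. In the latter case $\im(H)>k$.
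\end{thm}

\begin{thm}[\cite{DFGKM}]\label{ThmTreeAlpha}
Given an $n$-vertex graph $G$ and $k\geq 1$, in time $2^{O(k^2)}n^{O(k)}$ one can find a tree-decomposition of $G$ with independence number at most $8k$, or correctly report that none has independence number at most $k$.
\end{thm}

\section{Asteroidal Depth}\label{SecDepth}

This section proves the upper bounds. The first lemma adapts the three-branch argument of Parsons \cite{Parsons}.

\begin{lem}\label{LemDepth}
Every successful search of a non-null graph $G$ has a position $B$ with $\alpha(B)\geq\ad(G)$. Hence $\ad(G)\leq\apw(G)$, and $\ad(G)\leq\im(H)$ if $G$ is the primal graph of $H$.
\end{lem}

\begin{proof}
We prove the following by induction on $h\geq1$. If $\ad(G[X])\geq h$, and $p<q$ are times with $X\subseteq R_p$ and $X\cap R_q=\varnothing$, then $\alpha(B_i\cap X)\geq h$ for some $i$ with $p<i\leq q$. The case $h=1$ follows from (S1).

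Suppose that $\ad(G[X])\geq h+1$, as witnessed by $X_1,X_2,X_3$. Let $q'$ be the first time after $p$ at which two of these sets are clear, say $X_1$ and $X_2$. For $a\in\{1,2\}$, let $p_a\geq p$ be the last time before $q'$ with $X_a\subseteq R_{p_a}$. By induction, there is $i_a$ with $p_a<i_a\leq q'$ and $\alpha(B_{i_a}\cap X_a)\geq h$. By symmetry, assume $i_1\leq i_2$, and put $i=i_2$.

Let $Q$ be the component of $G[X]-N_G[X_2]$ containing $X_1\cup X_3$. If $B_i$ meets $Q$, then $\alpha(B_i\cap X)\geq h+1$, as required. Suppose it does not. Since $p_1<i\leq q'$, we have $X_1\not\subseteq R_i$. So $Q$ is clear at time $i$ by (S2), and at time $i-1$ by (S1). As $p\leq i-1<q'$, this contradicts either $X\subseteq R_p$ or the choice of $q'$.
\end{proof}

The next two lemmas are known (see \cite{LB,PS}); we include their short proofs.

\begin{lem}\label{LemSimplicial}
Every chordal graph $G$ that is not an interval graph has an asteroidal triple of simplicial vertices.
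\end{lem}

\begin{proof}
By Theorem~\ref{ThmChordal}(b), there is an asteroidal triple $x,y,z$. Let $D$ be the component of $G-N_G[x]$ containing $y$ and $z$. Then $K=N_G(D)$ is a minimal separator, and thus a clique. The component $C$ of $G-K$ containing $x$ has a simplicial vertex $x'$ of $G$. The set $D$ avoids $N_G[x']$, and $C$ avoids $N_G[y]\cup N_G[z]$. Hence $x',y,z$ is an asteroidal triple. Repeat this for $y$ and for $z$.
\end{proof}

\begin{lem}\label{LemComponents}
If $G^+$ is a minimal triangulation of $G$ and $K$ is a clique of $G^+$, then the components of $G-K$ and of $G^+-K$ have the same vertex sets.
\end{lem}

\begin{proof}
Delete from $G^+$ all edges joining different components of $G-K$. The result contains $G$. It is chordal, since it consists of induced subgraphs of $G^+$ glued along the clique $K$. By minimality, no edge was deleted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmConvert}]
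The algorithm is recursive. If $G$ is null, return one empty bag. Otherwise, if $h=0$, report that $\ad(G)>0$. Now let $h\geq1$.

Turning every bag of $\TT$ into a clique gives a chordal graph. By Theorem~\ref{ThmChordal}(c), we can find a minimal triangulation $G^+$ of $G$ inside it in polynomial time. By the Helly property, every clique of $G^+$ lies in a bag of $\TT$.

We maintain a set $U$, initially $V(G)$, such that for each component $C$ of $G^+-U$:
\begin{enumerate}[(i)]
\item $N_{G^+}(C)$ is a clique of $G^+$; and
\item we know a path-decomposition of $G[C]$ in which each bag is contained in the union of at most $h-1$ bags of $\TT$.
\end{enumerate}
For a simplicial vertex $v$ of $G^+[U]$, let $C_v$ be the component of $G^+-(U\setminus\{v\})$ containing $v$. It consists of $v$ and the components of $G^+-U$ adjacent to $v$. By (i), its neighbourhood in $G^+$ is the clique $K_v=N_{G^+}(v)\cap U$.

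For each such $v$, run the algorithm on $G[C_v]$ with the restriction of $\TT$ and with $h-1$. If some call returns a decomposition, delete that one vertex $v$ from $U$ and repeat. This preserves (i) and (ii). After at most $n^2$ calls, we reach a set $U$ such that $\ad(G[C_v])\geq h$ for every simplicial vertex $v$ of $G^+[U]$.

Suppose that $G^+[U]$ is an interval graph, possibly null. Compute a path-decomposition of it into cliques. For each component $C$ of $G^+-U$, choose one of these bags $K$ containing $N_{G^+}(C)$. Add $K$ to every bag of the decomposition in (ii), and insert the resulting sequence directly after $K$. This gives the required path-decomposition of $G$.

Otherwise, report that $\ad(G)>h$. To justify this, take an asteroidal triple $x,y,z$ of simplicial vertices of $G^+[U]$, using Lemma~\ref{LemSimplicial}. The set $C_x$ is a component of $G^+-K_x$. The sets $C_y$ and $C_z$ meet $U$ only in $y$ and $z$, so they avoid $K_x$. Also, $y$ and $z$ are joined by a path in $G^+[U]$ avoiding $K_x\cup\{x\}$. Hence $C_y\cup C_z$ lies in one component of $G^+-K_x$ other than $C_x$. By Lemma~\ref{LemComponents}, the same statements hold in $G-K_x$. By symmetry, $C_x,C_y,C_z$ is an asteroidal triple of $G$, and so $\ad(G)\geq h+1$.

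The recursion has depth at most $h$, which gives the stated running time.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmAlg} and~\ref{ThmAlphaAlg}, and of the first part of Theorem~\ref{ThmGame}]
Apply Theorem~\ref{ThmGHW} or Theorem~\ref{ThmTreeAlpha}, and then Theorem~\ref{ThmConvert} with $h=k$. If both steps return a decomposition, the bounds $k(3k+1)$ and $8k^2$ follow because $\rho_H$ and $\alpha$ are subadditive. If either step fails, then, using Lemma~\ref{LemDepth}, we have $\ghpw(H)\geq\im(H)>k$ or $\apw(G)>k$, respectively.
\end{proof}

\section{Frames}\label{SecFrames}

\subsection{Substitution}

A \defn{frame} consists of a hypergraph $F$, whose vertices are called \defn{ports}, a set $J$ of \defn{terminals}, and a non-empty set $M(p)\subseteq J$ for each port $p$. Put $N_j=\{p: j\in M(p)\}$.

Let $(H_j:j\in J)$ be non-null hypergraphs, and write $V_j=V(H_j)$. Their \defn{substitution} into the frame is obtained from the disjoint union of $F$ and all the $H_j$ by adding the edges
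\[
(e\cap N_j)\cup f\qquad\text{for all } j\in J,\ e\in E(F),\ f\in E(H_j).
\]
In its primal graph, the neighbours of a vertex of $V_j$ outside $V_j$ are exactly the ports in $N_j$.

Given a linear ordering $\preceq$ of $J$, let $Z_j$ be the set of ports $p$ such that $i\preceq j\preceq i'$ for some $i,i'\in M(p)$. Thus $N_j\subseteq Z_j$. The \defn{toll} of $j$ is
\[
\tau(j)=\rho_F(Z_j\setminus N_j).
\]
The ordering is \defn{$w$-tidy} if every edge of $F$ lies in some $Z_j$, and $\rho_F(Z_j)\leq w$ for all $j$. In the next two lemmas, $H$ denotes the substitution.

\begin{lem}\label{LemUpper}
For a $w$-tidy ordering, the sets $Z_j\cup V_j$ form a path-decomposition of $H$. For all $j\in J$ and $B\subseteq V_j$,
\begin{equation}\label{EqBag}
\rho_H(Z_j\cup B)\leq\max\{\rho_{H_j}(B),w\}+\tau(j).
\end{equation}
Consequently, $\ghpw(H)\leq\max_{j\in J}\big(\max\{\ghpw(H_j),w\}+\tau(j)\big)$.
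\end{lem}

\begin{proof}
Each port lies in $Z_j$ for a non-empty interval of terminals $j$, and each edge of $H$ lies in some $Z_j\cup V_j$. This proves the first statement. Let $r=\max\{\rho_{H_j}(B),w\}$. Cover $N_j$ by $e_1,\dots,e_r\in E(F)$ and $B$ by $f_1,\dots,f_r\in E(H_j)$, allowing repetitions. The $r$ edges $(e_i\cap N_j)\cup f_i$ cover $N_j\cup B$, and $\tau(j)$ further edges cover $Z_j\setminus N_j$. This proves \eqref{EqBag}. Finally, replace each bag $Z_j\cup V_j$ by the bags $Z_j\cup B$, where $B$ runs through an optimal path-decomposition of $H_j$.
\end{proof}

\begin{lem}\label{LemLower}
If $\alpha(V_j)>\ghpw(H)$ for all $j\in J$, then there is an ordering of $J$ such that $\ghpw(H)\geq\ghpw(H_j)+\tau(j)$ for all $j\in J$.
\end{lem}

\begin{proof}
Take an optimal path-decomposition $B_1,\dots,B_r$ of $H$, and fix $j$. Suppose that two ports of $N_j$ occupy disjoint intervals. Every vertex of $V_j$ is adjacent to both, so the last bag of the earlier interval contains $V_j$. This contradicts $\alpha(V_j)>\ghpw(H)$.

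Hence the indices $i$ with $N_j\subseteq B_i$ form a non-empty interval $I$. By the Helly property, each edge of $H_j$ lies in a bag indexed by $I$. So $(B_i\cap V_j:i\in I)$ is a path-decomposition of $H_j$. Choose $t_j\in I$ with $\rho_{H_j}(B_{t_j}\cap V_j)\geq\ghpw(H_j)$.

Order the terminals by $t_j$, breaking ties arbitrarily. Then $Z_j\subseteq B_{t_j}$ for all $j$. Consider a cover of $B_{t_j}$ by edges of $H$. An edge that meets $V_j$ does so in an edge of $H_j$, so the cover has at least $\ghpw(H_j)$ such edges. None of them meets $Z_j\setminus N_j$. The ports of any edge of $H$ lie in one edge of $F$, so at least $\tau(j)$ more edges are needed.
\end{proof}

\subsection{The Frame of a Test System}

A \defn{test system} consists of a finite set $X$ and $m\geq1$ \defn{tests}. Test $s\in[m]$ has a non-empty \defn{scope} $X_s\subseteq X$ and a non-empty family $\PP_s$ of subsets of $X_s$, called \defn{options}. A set $Y\subseteq X$ \defn{passes} test $s$ if $Y\cap X_s\in\PP_s$. It \defn{$d$-passes} test $s$ if there is a list of at most $d$ options in $\PP_s$ such that, for each $x\in X_s$, some option $P$ in the list satisfies $x\in P\Leftrightarrow x\in Y$. The system is \defn{satisfiable} if some set passes every test, and \defn{$d$-refuted} if no set $d$-passes every test.

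Fix $d\geq5$ and a test system. We construct a frame. A word over $[m]$ is a \defn{leaf} if it has length $d$, and \defn{inner} if it has length less than $d$; the empty word is inner. If an inner word $z$ is not a prefix of a leaf $\lambda$, then $\lambda$ is lexicographically smaller than all leaves extending $z$, or larger than all of them. We say accordingly that $\lambda$ is \defn{before} or \defn{after} $z$.

\medskip\noindent\textbf{Terminals.}
The leaves are the \defn{heavy} terminals. The \defn{light} terminals are $\bot$, $\top$, and $u_{z,x}$ for each inner $z$ and $x\in X$. For inner $z$, let $J_z$ consist of the leaves extending $z$ and the terminals $u_{z',x}$ where $z'$ properly extends $z$. Also put $J_\bot=J\setminus\{\bot\}$ and $J_\top=J\setminus\{\top\}$.

\medskip\noindent\textbf{Ports.}
For each inner $z$ and $x\in X$ there are two \defn{links} $a_{z,x}$ and $b_{z,x}$, with
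\begin{align*}
M(a_{z,x})&=\{u_{z,x},\top\}\cup\{\text{leaves after }z\},\\
M(b_{z,x})&=\{u_{z,x},\bot\}\cup\{\text{leaves before }z\}.
\end{align*}
For each $z$ that is an inner word, $\bot$ or $\top$, there are $d^2$ \defn{walls} $c_{z,1},\dots,c_{z,d^2}$, each with $M(c_{z,r})=J_z$.

\medskip\noindent\textbf{Edges.}
For $0\leq i<d$ there are two \defn{level edges}, namely $\{a_{z,x}:|z|=i,\ x\in X\}$ and $\{b_{z,x}:|z|=i,\ x\in X\}$. Now let $\lambda=s_0s_1\cdots s_{d-1}$ be a leaf, and let $z_i$ be its prefix of length $i$. For each $r\in[d^2]$ there is a \defn{wall edge}
\[
\{c_{z,r}:z\in\{\bot,\top,z_0,\dots,z_{d-1}\}\}.
\]
For each choice of options $P_i\in\PP_{s_i}$ with $0\leq i<d$, there are two \defn{selectors} of $\lambda$:
\[
\{a_{z_i,x}:0\leq i<d,\ x\in P_i\cup(X\setminus X_{s_i})\}
\quad\text{and}\quad
\{b_{z_i,x}:0\leq i<d,\ x\in X\setminus P_i\}.
\]
Empty selectors are discarded. For fixed $d$, the frame has polynomial size.

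\medskip
Suppose that a set $Y_z\subseteq X$ is given for each inner word $z$. Put $\sigma(\lambda)=(\lambda)$ for each leaf. For inner $z$, let $\sigma(z)$ be the concatenation
\[
(u_{z,x}:x\in Y_z),\ \sigma(z1),\ \dots,\ \sigma(zm),\ (u_{z,x}:x\notin Y_z),
\]
using a fixed ordering of $X$. The \defn{standard ordering} for $(Y_z)$ consists of $\bot$, then the sequence of the empty word, then $\top$. Put $w=d^2+2d$.

\begin{lem}\label{LemYes}
Every standard ordering is $w$-tidy. Moreover:
\begin{enumerate}[(a)]
\item for each terminal $j$, the set $Z_j$ together with all links is covered by $w$ edges of $F$;
\item every light terminal has toll at most $2d$; and
\item a leaf $\lambda=s_0\cdots s_{d-1}$ with prefixes $z_i$ has toll at most $2$ if $Y_{z_i}$ passes test $s_i$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Each set $J_z$ is an interval of the ordering, so a wall lies in $Z_j$ only if it lies in $N_j$. The inner words $z$ with $j\in J_z$ are prefixes of a single leaf, so the walls in $Z_j$ are covered by $d^2$ wall edges. The $2d$ level edges cover all links. This proves (a) and (b). All the links $a_{z,x}$ lie in $Z_\top$, all the links $b_{z,x}$ lie in $Z_\bot$, and the wall edges of $\lambda$ lie in $Z_\lambda$. So the ordering is $w$-tidy.

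For (c), consider a link $a_{z,x}$. If $\lambda$ is after $z$, then the link is in $N_\lambda$. If $\lambda$ is before $z$, then $\lambda$ precedes all of $M(a_{z,x})$, so the link is not in $Z_\lambda$. If $z$ is a prefix of $\lambda$, then the link is in $Z_\lambda$ exactly when $x\in Y_z$. The links $b_{z,x}$ behave symmetrically. Therefore
\[
Z_\lambda\setminus N_\lambda=\{a_{z_i,x}:0\leq i<d,\ x\in Y_{z_i}\}\cup\{b_{z_i,x}:0\leq i<d,\ x\notin Y_{z_i}\}.
\]
This set is covered by the two selectors of $\lambda$ with $P_i=Y_{z_i}\cap X_{s_i}$.
\end{proof}

\begin{lem}\label{LemNo}
If the test system is $d$-refuted, then in every ordering of $J$, some light terminal has toll at least $d^2$ or some heavy terminal has toll at least $d$.
\end{lem}

\begin{proof}
Assume that all light terminals have toll less than $d^2$. No edge contains two of the walls $c_{z,1},\dots,c_{z,d^2}$. So a light terminal outside $J_z$ cannot lie between two members of $J_z$. In particular, $\bot$ and $\top$ are the two ends of the ordering. Reversal preserves tolls, so assume that $\bot$ is first. Similarly, each $u_{z,x}$ precedes all of $J_z$ or follows all of $J_z$. Let $Y_z$ be the set of $x$ for which it precedes $J_z$.

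Let $z_0$ be the empty word. For $0\leq i<d$, choose a test $s_i$ that $Y_{z_i}$ does not $d$-pass, and put $z_{i+1}=z_is_i$. Let $\lambda=z_d$. Then $Z_\lambda\setminus N_\lambda$ contains $a_{z_i,x}$ whenever $x\in Y_{z_i}$, and contains $b_{z_i,x}$ whenever $x\notin Y_{z_i}$.

Suppose that a family $\mathcal{C}$ of fewer than $d$ edges covers $Z_\lambda\setminus N_\lambda$. Call an edge \defn{$i$-special} if it is one of the two level edges for length $i$, or a selector of a leaf whose longest common prefix with $\lambda$ is $z_i$. An edge is $i$-special for at most one $i$. So there is $i\in\{0,\dots,d-1\}$ for which $\mathcal{C}$ has no $i$-special edge.

Every edge of $\mathcal{C}$ containing a link $a_{z_i,x}$ or $b_{z_i,x}$ is therefore a selector of a leaf extending $z_is_i$. Each such selector uses an option $P_i\in\PP_{s_i}$; list one such option for each of these edges. Let $x\in X_{s_i}$. If $x\in Y_{z_i}$, then a selector covers $a_{z_i,x}$, and its option contains $x$. If $x\notin Y_{z_i}$, then a selector covers $b_{z_i,x}$, and its option does not contain $x$. Thus $Y_{z_i}$ $d$-passes test $s_i$, a contradiction. Hence $\tau(\lambda)\geq d$.
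\end{proof}

\section{Hardness and Recontamination}\label{SecLower}

\subsection{Iterating the Frame}

Fix $d\geq5$ and a test system. For $-d<\ell\leq0$, let $H^\ell$ consist of $d^3$ vertices, each forming a singleton edge. For $1\leq\ell\leq d^2$, obtain $H^\ell$ by substituting a copy of $H^{\ell-1}$ for each heavy terminal of the frame, and a copy of $H^{\ell-d}$ for each light terminal. Each step multiplies the size by a polynomial in the size of the frame. So for fixed $d$, the hypergraph $H^{d^2}$ can be built in polynomial time.

\begin{lem}\label{LemGap}
If the test system is satisfiable, then $\ghpw(H^{d^2})\leq3d^2+4d$. If it is $d$-refuted, then $\ghpw(H^{d^2})\geq d^3$.
\end{lem}

\begin{proof}
Put $y_\ell=w+2(\ell+d)$. Then $y_\ell\geq w$ for $\ell>-d$, and
\begin{equation}\label{EqRec}
y_\ell=y_{\ell-1}+2=y_{\ell-d}+2d,\qquad y_{d^2}=3d^2+4d.
\end{equation}
Suppose that $Y$ passes every test, and use the standard ordering with $Y_z=Y$ for all $z$. Clearly $\ghpw(H^\ell)\leq y_\ell$ for $\ell\leq0$. By Lemmas~\ref{LemUpper} and~\ref{LemYes} and \eqref{EqRec}, this inequality follows by induction for all $\ell$.

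Now suppose that the system is $d$-refuted. We claim that $\ghpw(H^\ell)\geq d\ell$ for all $\ell$, which is trivial for $\ell\leq0$. Take a least counterexample $\ell$, so $\ghpw(H^\ell)<d^3$. By induction on the construction, the primal graph of every hypergraph in the sequence has an independent set of size $d^3$. Hence Lemma~\ref{LemLower} applies. Together with Lemma~\ref{LemNo}, it gives
\[
\ghpw(H^\ell)\geq\min\{\ghpw(H^{\ell-1})+d,\ \ghpw(H^{\ell-d})+d^2\}\geq d\ell,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmHard}}

An instance of \textsc{Label Cover} over an alphabet $\Sigma$ is a bipartite graph with sides $V$ and $W$ and no isolated vertices, with a map $\pi_{vu}\colon\Sigma\to\Sigma$ for each edge $vu$, where $v\in V$ and $u\in W$. A labelling $\phi\colon V\cup W\to\Sigma$ \defn{satisfies} $vu$ if $\pi_{vu}(\phi(v))=\phi(u)$.

\begin{thm}[\cite{ALMSS,Raz}]\label{ThmLC}
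For every $\varepsilon>0$ there is a finite alphabet $\Sigma$ for which it is NP-hard to distinguish instances of \textsc{Label Cover} where some labelling satisfies every edge from those where every labelling satisfies at most an $\varepsilon$ fraction of the edges.
\end{thm}

Theorem~\ref{ThmHard} follows from Lemma~\ref{LemGap} and the next lemma, which encodes labels by the long code of Bellare, Goldreich and Sudan \cite{BGS}.

\begin{lem}
For every $d\geq5$, it is NP-hard to distinguish satisfiable test systems from $d$-refuted ones.
\end{lem}

\begin{proof}
Apply Theorem~\ref{ThmLC} with $\varepsilon<1/d^2$. Let $X$ consist of the pairs $(u,Q)$ with $u\in W$ and $Q\subseteq\Sigma$. There is one test for each $v\in V$. Its scope $X_v$ consists of the pairs $(u,Q)$ with $u$ adjacent to $v$. Its options are the sets
\[
P_{v,\gamma}=\{(u,Q)\in X_v:\pi_{vu}(\gamma)\in Q\}\qquad(\gamma\in\Sigma).
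\]
If $\phi$ satisfies every edge, then $\{(u,Q)\in X:\phi(u)\in Q\}$ passes every test.

Conversely, suppose that $Y$ $d$-passes every test. Let $L_v\subseteq\Sigma$ index the list for test $v$, so $1\leq|L_v|\leq d$. For each $u\in W$, fix a neighbour $v_u$ and put $L_u=\pi_{v_uu}(L_{v_u})$.

Consider an edge $vu$, and let $x=(u,\pi_{vu}(L_v))$. Every listed option of test $v$ contains $x$, so $x\in Y$. Hence some listed option of test $v_u$ contains $x$. This says that $L_u\cap\pi_{vu}(L_v)\neq\varnothing$. Choosing each label uniformly and independently from its list therefore satisfies each edge with probability at least $1/d^2$. So some labelling satisfies more than an $\varepsilon$ fraction of the edges.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmGame}}

It remains to give the example. Let $X=\{x\}$, and take two tests with scope $X$. The only option of test $1$ is $\{x\}$, and the only option of test $2$ is $\varnothing$. This system is $d$-refuted, so $\ghpw(H^{d^2})\geq d^3$ by Lemma~\ref{LemGap}. We show by induction that $\im(H^\ell)\leq y_\ell$, with $y_\ell$ as in \eqref{EqRec}. This is trivial for $\ell\leq0$, so let $\ell\geq1$.

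The marshals follow a standard ordering that changes over time. Initially $Y_z=\{x\}$ for all $z$. For the current ordering, put $D_j=\bigcup_{i\preceq j}(Z_i\cup V_i)$. Say that the marshals have \defn{finished} $j$ if their position is $Z_j$ and $D_j$ is clear. We use two operations.

\medskip\noindent\textbf{Advancing.}
Suppose that $j$ is finished and $j'$ is the next terminal. By Lemma~\ref{LemUpper}, every vertex of $D_j$ with a neighbour outside $D_j$ lies in $Z_j\cap Z_{j'}$. Take an optimal successful search $B_1,\dots,B_r$ of the hypergraph substituted for $j'$, and play
\[
Z_{j'},\ Z_{j'}\cup B_1,\ \dots,\ Z_{j'}\cup B_r,\ Z_{j'}.
\]
By (S3), the set $D_j$ stays clear. The set $V_{j'}$ becomes clear, because its neighbourhood is occupied throughout. So $j'$ is finished. The first terminal is finished by the same moves.

\medskip\noindent\textbf{Switching.}
Suppose that the terminal $j$ just finished is the last term of $\sigma(z1)$, where $Y_z=\{x\}$. Reset $Y_z$ to $\varnothing$. This moves $u_{z,x}$ from before $j$ to after $j$. Denote the sets for the new ordering by $Z'_j$ and $D'_j$; then $D'_j\subseteq D_j$. Play $Z_j\cup Z'_j$ and then $Z'_j$. By (S3), the first move keeps $D_j$ clear and the second keeps $D'_j$ clear. So $j$ is finished in the new ordering. The sets $Z_j$ and $Z'_j$ contain the same walls, so both positions are covered by $w$ edges by Lemma~\ref{LemYes}(a).

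\medskip
The marshals switch whenever possible, and advance otherwise. Each inner word causes one switch, so they eventually finish $\top$, and the search is successful.

When they advance to a leaf $\lambda$, each proper prefix $z$ has $Y_z=\{x\}$ if $\lambda$ extends $z1$, and $Y_z=\varnothing$ if $\lambda$ extends $z2$. By Lemma~\ref{LemYes}, the toll of $\lambda$ at that moment is at most $2$. The toll of a light terminal is always at most $2d$. By \eqref{EqBag}, \eqref{EqRec} and induction, every position is covered by $y_\ell$ edges. Hence $\im(H^{d^2})\leq3d^2+4d$. \qed

\section{Hardness of Path Independence Number}

\begin{proof}[Proof of Theorem~\ref{ThmAlphaHard}]
For fixed $k$ the problem is in NP. First let $k=2$. We reduce from the NP-complete problem of $2$-colouring a set of variables so that none of $m$ given triples is monochromatic \cite{Lovasz}. Number the variables $9m+1,\dots,n$.

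A \defn{rule} is a triple $(i,j,l)$ with $1\leq i<j\leq l\leq n$. A $2$-colouring $\chi$ of $[n]$ \defn{obeys} it if there is no $q$ with $i\leq q<j$ and $\chi(q)=\chi(j)=\chi(l)$. For the $r$th given triple $\{x_0,x_1,x_2\}$, put $b=9(r-1)$. For each $c\in\{0,1,2\}$, with $i=b+3c+1$, introduce the rules
\[
(i,i+1,i+1),\qquad(i+1,i+2,i+2),\qquad(i,i+2,x_c).
\]
Together they say that $\chi(i)=\chi(i+2)\neq\chi(i+1)=\chi(x_c)$. Also introduce the rule $(b+3,b+4,b+7)$, which then says that $\{x_0,x_1,x_2\}$ is not monochromatic. So the instance has a solution if and only if some colouring of $[n]$ obeys all rules.

We build a graph $G$ from terminals $0,1,\dots,n$ and disjoint pairs of ports. For each $i\in[n]$, take a pair in which both ports $p$ have $M(p)=\{0,\dots,i-1\}$. For each rule $(i,j,l)$, take a pair $p,p'$ with
\[
M(p)=\{0,\dots,i-1\}\cup\{j\}\quad\text{and}\quad M(p')=\{0,\dots,i-1\}\cup\{l\}.
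\]
Two ports are adjacent unless they form a pair. Define $N_q$ and $Z_q$ as in Section~\ref{SecFrames}. For each terminal $q$, add a set $V_q$ of three vertices, each with neighbourhood $N_q$. Call an ordering of the terminals \defn{good} if no set $Z_q\setminus N_q$ contains a pair.

We claim that $\apw(G)\leq2$ if and only if a good ordering exists. Given one, list the bags $Z_q\cup\{v\}$ for $v\in V_q$, in the order of $q$. This is a path-decomposition, since $Z_0$ contains all ports. An independent set of ports has size at most $2$, and the ports in $Z_q$ not adjacent to $v$ form a clique. So its independence number is at most $2$.

Conversely, take a path-decomposition with independence number at most $2$. No bag contains $V_q$, so the intervals of the ports in $N_q$ pairwise intersect. Hence some bag contains $N_q$ and a vertex of $V_q$. Choose one such bag for each $q$, and order the terminals accordingly, breaking ties arbitrarily. The bag chosen for $q$ contains $Z_q$, so the ordering is good. This proves the claim.

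The pairs of the first kind require precisely that each set $\{0,\dots,i-1\}$ is an interval of the ordering. Such orderings correspond to $2$-colourings $\chi$ of $[n]$, where $\chi(q)$ says whether $q$ is added at the left or the right end of the ordering of $\{0,\dots,q-1\}$. In such an ordering, the pair of the rule $(i,j,l)$ lies in $Z_q\setminus N_q$ exactly when $i\leq q<j$ and $\chi(q)=\chi(j)=\chi(l)$. So good orderings correspond to colourings that obey all rules. This settles the case $k=2$.

For larger $k$, form $G'$ from three copies $G_1,G_2,G_3$ of a non-null graph $G$ and a triangle $v_1v_2v_3$, making $v_i$ adjacent to all of $G_i$. It suffices to show that $\apw(G')=\apw(G)+1$. For the upper bound, concatenate decompositions of the copies and add the triangle to every bag. For the lower bound, any path-decomposition of $G'$ has, for each $i$, a bag containing $\apw(G)$ independent vertices of $G_i$. By symmetry, the bag for $G_2$ lies weakly between the other two. It therefore meets the connected set $V(G_1)\cup\{v_1,v_3\}\cup V(G_3)$, which has no neighbour in $G_2$.
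\end{proof}

\section{Conclusion}

Our results show that the loss in approximating generalised hyperpath-width, and in making an invisible-robber strategy into a path-decomposition, is polynomial and not linear. They do not determine the exponent, which lies between $3/2$ and $2$. We expect the lower bound to be correct.

\begin{conj}
Every hypergraph $H$ with $\im(H)\leq k$ satisfies $\ghpw(H)\leq k^{3/2+o(1)}$. For fixed $k$, such a decomposition can be found in polynomial time.
\end{conj}

The proof of Theorem~\ref{ThmHard} does not apply to path independence number. The toll found in Lemma~\ref{LemNo} is a covering number, and it need not be witnessed by an independent set. So the following remains open.

\begin{ques}
Can the bound $8k^2$ in Theorem~\ref{ThmAlphaAlg} be replaced by $O(k)$, with polynomial running time for every fixed $k$?
\end{ques}

\end{document}
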